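\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\RHom}{\mathbf{R}\!\Hom}
\newcommand{\End}{\operatorname{\mathsf{End}}}
\newcommand{\Ext}{\operatorname{\mathsf{Ext}}}
\newcommand{\per}{\operatorname{\mathsf{per}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\Tot}{\operatorname{\mathsf{Tot}}}
\newcommand{\Filt}{\operatorname{\mathsf{Filt}}}
\newcommand{\rad}{\operatorname{\mathsf{rad}}}
\newcommand{\gldim}{\operatorname{\mathsf{gl.dim}}}
\newcommand{\pd}{\operatorname{\mathsf{proj.dim}}}
\newcommand{\CM}{\mathsf{CM}}
\newcommand{\sCM}{\underline{\mathsf{CM}}}
\newcommand{\ten}{\otimes}
\newcommand{\lten}{\otimes^{\mathbf L}}
\newcommand{\dq}{/^{\mathbf L}}
\newcommand{\A}{\underline{A}}
\newcommand{\B}{\underline{B}}
\newcommand{\Cc}{\mathcal C}
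\newcommand{\Dd}{\mathcal D}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Db}{\mathcal D^{\rm b}}
\newcommand{\Dfd}{\mathcal D^{\sf fd}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BPi}{\mathbf\Pi}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Cluster categories come from Calabi-Yau algebras]{Every Hom-finite generalized cluster category comes from a Calabi-Yau algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a noetherian graded bimodule $d$-Calabi-Yau algebra $B$ with a suitable idempotent $e$, Amiot, Iyama and Reiten identified the stable category of Cohen-Macaulay $eBe$-modules with a generalized $(d-1)$-cluster category. We remove the noetherian hypothesis and show that the theorem then has a converse in every dimension: over a perfect field, all $\Hom$-finite generalized $(d-1)$-cluster categories arise in this way. The key step is to embed an arbitrary finite dimensional algebra of global dimension at most $n$ as a convex subalgebra of an $n$-representation infinite algebra, for the same $n$. We also realize the cluster categories of acyclic DG quivers, and for these we find noetherian $B$ in all large dimensions.
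\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Calabi-Yau triangulated categories with cluster tilting objects have two main sources. One is the generalized $n$-cluster category $\Cc_n(\Lambda)$ of a finite dimensional algebra $\Lambda$ of global dimension at most $n$ \cite{Ami09,Guo}. The other is the stable category of Cohen-Macaulay modules over a Gorenstein ring with a Calabi-Yau resolution.

The two were linked by Amiot, Iyama and Reiten. Fix $n\ge1$ and put $d=n+1$. For a graded algebra $B=\bigoplus_{\ell\ge0}B_\ell$ and an idempotent $e$ of $A:=B_0$, they consider the following conditions.
\begin{itemize}
\item[(A1*)] $B$ is bimodule $d$-Calabi-Yau of Gorenstein parameter $1$, and $\dim_kA<\infty$.
\item[(A2)] $B$ is noetherian.
\item[(A3)] $\B:=B/\langle e\rangle$ is finite dimensional.
\item[(A4)] $eA(1-e)=0$.
\end{itemize}
With $C:=eBe$ and $\A:=A/\langle e\rangle$, their main theorem \cite[Thm 4.1]{AIR} says that the four conditions give compatible triangle equivalences
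\[\Db(\A)\simeq\sCM^\ZZ(C)\quad\text{and}\quad\Cc_n(\A)\simeq\sCM(C).\]
For $d=2$ they observe a converse \cite[Rem.~5.10]{AIR}, which rests on the list of Dynkin diagrams. For $d\ge3$ their examples come from cyclic quotient singularities and dimer models, and the algebras $\A$ that occur are very special.

We show that (A2) is unnecessary, and that without it the theorem becomes a characterization. Over a non-noetherian ring, Cohen-Macaulay modules are required to have a resolution by finitely generated projective modules (Definition~\ref{CM}).

\begin{thm*}[Theorem~\ref{main}]
Let $k$ be a perfect field and $n\ge1$.
\begin{itemize}
\item[(a)] The two equivalences above hold under \textup{(A1*), (A3)} and \textup{(A4)}.
\item[(b)] Let $\Lambda$ be any finite dimensional algebra of global dimension at most $n$ such that $\Cc_n(\Lambda)$ is $\Hom$-finite. Then $\Lambda\simeq\A$ for some pair $(B,e)$ satisfying \textup{(A1*), (A3)} and \textup{(A4)}.
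\end{itemize}
\end{thm*}

Part (b) is the heart of the paper. It amounts to finding an $n$-representation infinite algebra $A$, in the sense of \cite{HIO}, which is a triangular matrix algebra with $\Lambda$ as a diagonal block. All tensor powers of the inverse dualizing complex of $A$ must then be concentrated in one degree, and there is no room to raise the global dimension. We resolve a matrix algebra over $\Lambda$ by an $n$-dimensional cube of path algebras, and glue this cube to the $n$-th tensor power of one fixed wild hereditary algebra $H$. The required vanishing then reduces to a statement about paths in the preprojective algebra of $H$. The construction is inspired by Davis' reflection group trick \cite{Dav} and by the Cohen-Macaulay criterion for right-angled Artin groups to be duality groups \cite{BM}. The cube is modelled on the multiple presentations of \cite{BE} and on Milnor's join construction.

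The direct theorem has been extended several times. Other proofs and further tilting objects are given in \cite{Ami13,Thi}. Hanihara and Iyama \cite{HI} show that, for symmetric orders, the ungraded equivalence follows from the graded one. For noetherian $B$, the singularity category of $C$ is described by a derived quotient of $B$ in \cite{TV,KY}, and Fan and Wu \cite{FW} give a graded theory for arbitrary positive Gorenstein parameter. For $d=3$, Fraser, Keller and Wu \cite{FKW} identify their Higgs category with a subcategory of $\CM(C)$, and with all of it when $B$ is coherent. Our proof of (a) follows the method of \cite{TV,KY,FW}, with the finiteness arguments needed to avoid coherence. As in those papers, (A4) can be dropped if $\A$ is replaced by a DG algebra. These works start from a given $B$, whereas (b) produces one.

We do not know whether (A2) can always be achieved in (b). We obtain noetherian $B$ when $\Lambda$ has an acyclic quiver and $n>\dim_k\rad\Lambda$, with (A4) replaced by a weaker condition that still gives both equivalences.

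\medskip
Section~1 collects known results. Section~2 proves the equivalences without (A2) and (A4). Section~3 does not depend on it and constructs the algebra $A$. The two are combined in Section~4. Section~5 extends the converse to DG quivers, and Section~6 gives the noetherian realizations.

\subsection*{Notation}
We work over a field $k$, arbitrary unless stated otherwise, and with right modules. We write $\ten=\ten_k$ and $R^{\rm e}=R^{\rm op}\ten R$. For a DG algebra $R$, the derived category $\Dd(R)$ has the subcategories $\per R=\thick(R)$, $\Dfd(R)$ (finite dimensional total cohomology) and $\Dd^{\le m}$ (no cohomology above degree $m$). A complex is \emph{discrete} if its cohomology is concentrated in degree $0$. Homological degree $q$ means cohomological degree $-q$. A finite dimensional algebra $\Lambda$ is \emph{directed} if $1$ is a sum of orthogonal idempotents $e_1,\dots,e_N$ with $e_i\Lambda e_i=k$ and $e_i\Lambda e_j=0$ for $i>j$. Throughout, $d=n+1\ge2$ and $[n]=\{1,\dots,n\}$.

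\section{Background material}

\subsection{Cohen-Macaulay modules}
For an algebra $C$, let $\Db(C)\subset\Dd(C)$ consist of the objects with bounded cohomology that are isomorphic to right bounded complexes of finitely generated projective modules. These are the bounded pseudo-coherent complexes of \cite[Exp.~I]{SGA}, and they form a thick subcategory. An object $X$ with bounded cohomology lies in $\Db(C)$ if for each $m$ there is a morphism $P\to X$ with $P\in\per C$ and cone in $\Dd^{\le -m}$.

\begin{df}\label{CM}
The category $\CM(C)$ consists of the $C$-modules $X$ that lie in $\Db(C)$ and satisfy $\Ext^i_C(X,C)=0$ for all $i>0$. Its quotient by $\add C$ is $\sCM(C)$. For graded $C$, we define $\CM^\ZZ(C)$ and $\sCM^\ZZ(C)$ in the same way using graded modules.
\end{df}

For a noetherian Iwanaga-Gorenstein algebra, these are the usual categories.

\subsection{Generalized cluster categories}
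Let $\Gamma$ be a smooth DG algebra, that is, $\Gamma\in\per\Gamma^{\rm e}$. Let $\Theta_\Gamma$ be a cofibrant replacement of $\RHom_{\Gamma^{\rm e}}(\Gamma,\Gamma^{\rm e})[n]$, and let $\Theta_\Gamma^\ell$ be its $\ell$-th tensor power over $\Gamma$. The \emph{derived preprojective algebra} $\BPi_d(\Gamma)=\bigoplus_{\ell\ge0}\Theta^\ell_\Gamma$ is graded by $\ell$, and it is bimodule $d$-Calabi-Yau \cite[Thm 4.8]{Kel}.

\begin{thm}[{\cite{Ami09,Guo}, \cite[Section 5]{IY}}]\label{AG}
Assume that $\BPi=\BPi_d(\Gamma)$ lies in $\Dd^{\le0}$ and that $\dim_kH^0(\BPi)<\infty$. Then $\Cc_n(\Gamma):=\per\BPi/\Dfd(\BPi)$ is $\Hom$-finite and $n$-Calabi-Yau, with $n$-cluster tilting object $\BPi$. It is idempotent complete, being additively equivalent to a subcategory of $\per\BPi$ closed under direct summands.
\end{thm}

For a finite dimensional algebra $\Lambda$ of global dimension at most $n$, the category $\Cc_n(\Lambda)$ is also defined as a triangulated hull. The hull is $\Hom$-finite exactly when $\dim_kH^0(\BPi_d(\Lambda))<\infty$, and then the two definitions agree \cite[Thm 1.12]{AIR}. If $k$ is perfect or $\Lambda$ is directed, then $\gldim\Lambda=\pd_{\Lambda^{\rm e}}\Lambda$.

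A graded algebra $B$ is \emph{bimodule $d$-Calabi-Yau of Gorenstein parameter $p$} if it is perfect as a graded bimodule and $\RHom_{B^{\rm e}}(B,B^{\rm e})[d](-p)\simeq B$.

\begin{thm}[{\cite[Section 3]{AIR}, \cite{Kel,HIO,MM}}]\label{CY}
If $B$ satisfies \textup{(A1*)}, then $\pd_{A^{\rm e}}A\le n$, the DG algebra $\BPi_d(A)$ is discrete, and $B\simeq H^0(\BPi_d(A))$ as graded algebras. Conversely, let $A$ be finite dimensional with $\pd_{A^{\rm e}}A\le n$ and $\BPi_d(A)$ discrete. Then $H^0(\BPi_d(A))$ satisfies \textup{(A1*)}.
\end{thm}

Such an algebra $A$ is \emph{$n$-representation infinite}. Condition (A1*) also implies that $\gldim B\le d$, that $\Dfd(B)\subset\per B$, and that $\Hom_{\Dd(B)}(X,N[d])$ is dual to $\Hom_{\Dd(B)}(N,X)$ for $N\in\Dfd(B)$ and $X\in\per B$ (see \cite[Prop.~2.4]{AIR}).

\subsection{Derived quotients}
Let $R$ be a non-positive DG algebra with an idempotent $e$. The \emph{derived quotient} $R\dq e$ is obtained by freely adjoining an element $h=ehe$ of degree $-1$ whose differential is $e$.

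\begin{prop}[\cite{Dri,Nee,KY}]\label{quotient}
\begin{itemize}
\item[(a)] There is a triangle $Re\lten_{eRe}eR\to R\to R\dq e\to$ of bimodules. In particular $H^0(R\dq e)=H^0(R)/\langle e\rangle$, and the construction preserves quasi-isomorphisms.
\item[(b)] Restriction identifies $\Dd(R\dq e)$ with $\{X\in\Dd(R)\mid Xe=0\}$. Induction gives a fully faithful functor $\per R/\thick(eR)\to\per(R\dq e)$.
\item[(c)] If $R$ is the path algebra of a DG quiver and $e$ is a sum of vertices, then $R\dq e\to R/\langle e\rangle$ is a quasi-isomorphism.
\end{itemize}
The same holds in the presence of an additional grading.
\end{prop}

For an algebra $A$, the ideal $\langle e\rangle$ is \emph{stratifying} if $A\dq e$ is discrete. This follows from (A4), since then $eA=eAe$ and $Ae\lten_{eAe}eA=Ae=AeA$. The next lemma is a case of \cite[Thm 4.6]{Kel}.

\begin{lem}\label{commute}
Assume \textup{(A1*)} and put $\Gamma=A\dq e$. Then $\Gamma$ is smooth, and there is a graded quasi-isomorphism $\BPi_d(\Gamma)\to B\dq e$. If $\langle e\rangle\subset A$ is stratifying, then $\pd_{\A^{\rm e}}\A\le n$ and $H^0(\BPi_d(\A))\simeq\B$.
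\end{lem}

\begin{proof}
Proposition~\ref{quotient}(b) gives $\Gamma\simeq\Gamma\lten_AA\lten_A\Gamma$. Hence $\Gamma$ is smooth, and we may take $\Theta_\Gamma=\Gamma\ten_A\Theta_A\ten_A\Gamma$. Then $\BPi_d(\Gamma)=\BPi_d(A)\dq e$, and Theorem~\ref{CY} applies. If $\Gamma\simeq\A$, the first isomorphism shows that a projective bimodule resolution of $A$ induces one of $\A$.
\end{proof}

\section{Calabi-Yau algebras which need not be noetherian}

In this section we assume only (A1*) and (A3). We put $C=eBe$, $\Gamma=A\dq e$ and $\BPi=\BPi_d(\Gamma)\simeq B\dq e$. Since $H^0(\BPi)=\B$, Theorem~\ref{AG} applies. Our goal is the following.

\begin{thm}\label{direct}
\begin{itemize}
\item[(a)] The categories $\CM(C)$ and $\CM^\ZZ(C)$ are Frobenius and contain $Be$.
\item[(b)] There is a triangle equivalence $G:\Cc_n(\Gamma)\to\sCM(C)$ with $G(\BPi)\simeq Be$.
\item[(c)] The following are equivalent: \textup{(i)} $\gldim eAe<\infty$; \textup{(ii)} $\dim_kH^*(\Gamma)<\infty$; \textup{(iii)} $\sCM^\ZZ(C)$ has a silting object. When they hold, there is a commutative diagram
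\[\xymatrix@C=4em{\per\Gamma\ar[r]^-F_-\sim\ar[d]_{-\lten_\Gamma\BPi}&\sCM^\ZZ(C)\ar[d]^{\rm nat.}\\ \Cc_n(\Gamma)\ar[r]^-G_-\sim&\sCM(C)}\]
with $F(X\lten_A\Gamma)\simeq X\lten_ABe$ naturally in $X\in\per A$.
\item[(d)] The object $Be$ of $\sCM^\ZZ(C)$ is tilting if and only if $\langle e\rangle\subset A$ is stratifying. In this case $\per\Gamma=\Db(\A)$ and $\Cc_n(\Gamma)=\Cc_n(\A)$.
\end{itemize}
\end{thm}

Subsections 2.1 and 2.2 are written for ungraded modules. They apply verbatim to graded modules, with $B$, $eB$, $Be$, $C$ and $\BPi$ replaced by the families of their degree shifts.

\subsection{The bounded derived category of $C$}
Put $\Nn=\{N\in\Dfd(B)\mid Ne=0\}$, a thick subcategory of $\per B$. The next lemma takes the place of (A2).

\begin{lem}\label{approx}
Let $X\in\per B$ and $m\in\ZZ$. In $\per B$ there are a morphism $s:Z\to X$ with cone in $\Nn$ and a triangle $P\to Z\to W\to P[1]$ with $P\in\thick(eB)$ and $W\in\Dd^{\le-m}$.
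\end{lem}

\begin{proof}
For $m\ll0$ take $Z=W=X$. Suppose that the data are given for $m$. The top cohomology of a perfect complex is finitely generated. So $M=H^{-m}(W)$ is finitely generated, and $N=M/MeB$ lies in $\Nn$ by (A3). Let $Z'$ and $W'$ be the cocones of $Z\to N[m]$ and $W\to N[m]$. We get a triangle $P\to Z'\to W'\to$, and the cone of $Z'\to X$ lies in $\Nn$.

Now $W'$ is perfect and lies in $\Dd^{\le-m}$. Hence $H^{-m}(W')=MeB$ is generated by finitely many elements of $Me$. They define a morphism $(eB)^r[m]\to W'$ whose cone $W''$ lies in $\Dd^{\le-m-1}$. The cocone of $Z'\to W''$ is an extension of $(eB)^r[m]$ by $P$. This gives the data for $m+1$.
\end{proof}

\begin{prop}\label{DbC}
\begin{itemize}
\item[(a)] $X\mapsto Xe$ induces a fully faithful functor $\per B/\Nn\to\Db(C)$.
\item[(b)] We have $\Db(C)=\thick(Be)$.
\item[(c)] Multiplication gives $eB\simeq\RHom_C(Be,C)$, and $C$ has injective dimension at most $d$.
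\end{itemize}
\end{prop}

\begin{proof}
(a) In Lemma~\ref{approx}, the morphism $Pe\to Ze\simeq Xe$ has perfect source and cone in $\Dd^{\le-m}$. Thus $Xe\in\Db(C)$. Let $Y\in\per B$ and $m\gg0$. Then there are no nonzero morphisms from $W$ or $W[-1]$ to $Y$, and the same holds after applying $(-)e$. Hence
\[\Hom_{\Dd(B)}(Z,Y)\simeq\Hom_{\Dd(B)}(P,Y)\simeq\Hom_{\Dd(C)}(Pe,Ye)\simeq\Hom_{\Dd(C)}(Ze,Ye).\]
Since $s$ is invertible in $\per B/\Nn$, the functor is full. If $g:X\to Y$ satisfies $ge=0$, then $gs=0$, so $g$ vanishes in $\per B/\Nn$. Every morphism of the quotient is a fraction, so the functor is faithful.

(b) Represent $X\in\Db(C)$ by a bounded complex of modules and apply $-\ten_CeB$ to each term. We obtain a bounded complex $Y$ with $Ye\simeq X$. Since $\gldim B<\infty$, we may replace $Y$ by a bounded complex of projective modules. After adding contractible complexes, we may assume that its terms are free, possibly of infinite rank. Then $Y$ is the directed union of subcomplexes $Y'$ of finitely generated free modules.

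Choose a quasi-isomorphism $P\to Ye$, where $P$ is a right bounded complex of finitely generated projective $C$-modules. It has finitely many nonzero components, so it factors through some $Y'e$. Therefore $X$ is a direct summand of $Y'e\in\thick(Be)$.

(c) By Calabi-Yau duality, $\Hom_{\Dd(B)}(\Nn,eB)=0$. So (a) gives $\Ext^i_C(Be,C)\simeq\Ext^i_B(B,eB)$ for all $i$, which is the first claim. For a $C$-module $X$, apply $(-)e$ to a projective resolution of $X\ten_CeB$ of length at most $d$. This resolves $X$ by summands of direct sums of copies of $Be$. Hence $\Ext^{i}_C(X,C)=0$ for $i>d$.
\end{proof}

\subsection{Proof of Theorem \ref{direct}(a) and (b)}
Apply Proposition~\ref{DbC} to $B$ and to $B^{\rm op}$. It shows that $Be\in\CM(C)$ and that $\RHom_C(-,C)$ is a duality between $\Db(C)=\thick(Be)$ and $\Db(C^{\rm op})=\thick(eB)$. This restricts to an exact duality between $\CM(C)$ and $\CM(C^{\rm op})$. Both categories are closed under extensions and syzygies, so they are Frobenius, with $\add C$ as projective-injective objects.

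By Proposition~\ref{DbC}(c), high syzygies of objects of $\Db(C)$ lie in $\CM(C)$. So $\Db(C)$ is the bounded derived category of $\CM(C)$, and $\sCM(C)\simeq\Db(C)/\per C$ by \cite{KV}. Consider the functors
\begin{equation}\label{roof}
\per\BPi/\Dfd(\BPi)\longleftarrow\per B/\thick(\Nn,eB)\longrightarrow\Db(C)/\per C.
\end{equation}

The image of the fully faithful functor $\per B/\thick(eB)\to\per\BPi$ contains $\add\BPi$, because every indecomposable projective $\B$-module comes from an idempotent of $A$. Since $\add\BPi$ is silting, it generates $\per\BPi$ under shifts and cones \cite[Prop.~2.8]{IY}. So this functor is an equivalence. It maps $\Nn$ onto $\Dfd(\BPi)$ by Proposition~\ref{quotient}(b). Thus the left functor in \eqref{roof} is an equivalence.

By Proposition~\ref{DbC}, the right functor is fully faithful and dense up to direct summands. It is therefore an equivalence as soon as the left hand category is idempotent complete. In the ungraded case this holds by Theorem~\ref{AG}.\qed

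\subsection{Proof of Theorem \ref{direct}(c) and (d)}
Proposition~\ref{quotient}(a) shows that (i) implies (ii).

Assume (ii), and let $\Cc^\ZZ$ be the graded version of $\per\BPi/\Dfd(\BPi)$. We check that $-\lten_\Gamma\BPi:\per\Gamma\to\Cc^\ZZ$ is an equivalence (compare \cite{MM,FW}). As $\Gamma$ is smooth and proper, $-\ten_\Gamma\Theta_\Gamma$ is an autoequivalence of $\per\Gamma$, namely a shift of the inverse Serre functor. Hence $\BPi_{\ge m}=\Theta^m_\Gamma\ten_\Gamma\BPi(-m)$ is perfect, and $\BPi/\BPi_{\ge m}$ has finite dimensional cohomology. For a graded DG module $Y$ we have
\[\Hom(\BPi_{\ge m},Y)\simeq\Hom_{\Dd(\Gamma)}(\Theta_\Gamma^m,Y_m).\]
This vanishes for $m\gg0$ when $Y$ has finite dimensional cohomology. So the inclusions $\BPi_{\ge m}\to\BPi$ are cofinal among the denominators ending in $\BPi$, and
\[\Hom_{\Cc^\ZZ}(\BPi,\BPi[i])\simeq\varinjlim_m\Hom_{\Dd(\Gamma)}(\Theta^m_\Gamma,\Theta^m_\Gamma[i])\simeq H^i(\Gamma).\]
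Thus our functor is fully faithful, and its image is thick. For $X\in\per\Gamma$, the triangle $\Theta_\Gamma\ten_\Gamma\BPi(-1)\to\BPi\to\Gamma\to$ gives $X\lten_\Gamma\Theta_\Gamma\ten_\Gamma\BPi\simeq X\lten_\Gamma\BPi(1)$ in $\Cc^\ZZ$. So the image is closed under $(\pm1)$ and equals $\Cc^\ZZ$.

In particular $\Cc^\ZZ$ is idempotent complete, and the graded version of \eqref{roof} yields $F$. The formula for $F$ and the commutativity are clear from the construction. Moreover $Be\simeq F(\Gamma)$ is silting, which proves (iii).

Assume (iii). Regard $S=eAe/\rad(eAe)$ as a graded $C$-module in degree $0$. It has the form $Ye$ with $Y$ finite dimensional, so it has a $d$-th syzygy $X$ in $\CM^\ZZ(C)$. The degree zero part of a minimal graded projective resolution of $S$ is a projective resolution over $eAe$ (as in \cite{Yam}). For $j>d$, dimension shifting gives
\[\Ext^j_{eAe}(S,S)\simeq\Ext^j_{{\sf Gr}\,C}(S,S)\simeq\Hom_{\sCM^\ZZ(C)}(X,X[j]).\]
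The last space vanishes for $j\gg0$ by (iii). This proves (i).

Finally, each condition in (d) implies those of (c), and then $\Hom_{\sCM^\ZZ(C)}(Be,Be[i])\simeq H^i(\Gamma)$. This proves (d).\qed

\section{Embedding algebras in representation infinite algebras}

\subsection{Basic setup and main result}
This section is devoted to the following theorem.

\begin{thm}\label{embed}
Let $\Lambda$ be a finite dimensional algebra with $\pd_{\Lambda^{\rm e}}\Lambda\le n$. There are a finite dimensional algebra $A$ and an idempotent $e\in A$ such that
\begin{itemize}
\item[(a)] $eA(1-e)=0$ and $A/\langle e\rangle\simeq\Lambda$;
\item[(b)] $\pd_{A^{\rm e}}A\le n$, and $\Theta_A^\ell$ is discrete for all $\ell\ge0$.
\end{itemize}
If $\Lambda$ is directed, then $A$ can be chosen directed.
\end{thm}

We use homological degrees in this section. A \emph{cube} on a finite set $N$ is a family $(X_I)_{I\subset N}$ with compatible morphisms $X_J\to X_I$, $x\mapsto x|_I$, for $I\subset J$. For a cube of complexes, $\Tot_I(X_\bullet)$ is the total complex formed by the $X_J[|J\setminus I|]$ with $J\supset I$. It is acyclic if the cube is constant and $I\ne N$.

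For an algebra homomorphism $R\to R'$, let $\beta(R,R')$ be the bar complex, which has $R'\ten R^{\ten q}\ten R'$ in degree $q$. It represents $R'\lten_RR'$. A cube of algebras $(\Lambda_I)_{I\subset[n]}$, with unital homomorphisms, gives complexes of free $\Lambda_I$-bimodules
\[L_I:=\Tot_I\beta(\Lambda_\bullet,\Lambda_I).\]

\begin{df}
A cube $(\Lambda_I)_{I\subset[n]}$ of finite dimensional algebras is \emph{admissible} if for every $I$ we have $L_I\simeq P_I[n-|I|]$ in $\Dd(\Lambda_I^{\rm e})$, where $P_I$ is a finitely generated projective bimodule.
\end{df}

We construct an admissible cube in 3.2, study the auxiliary algebra $H$ in 3.3, and glue the two in 3.4.

\subsection{Existence of admissible cubes}

\begin{prop}\label{cube}
For $\Lambda$ as in Theorem~\ref{embed}, there is an admissible cube such that $\Lambda_\emptyset$ is the matrix algebra $M_n(\Lambda)$ and $\Lambda_I$ is the path algebra of an acyclic quiver for $I\ne\emptyset$.
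\end{prop}

Put $\Lambda_\emptyset=M_n(\Lambda)$. Let $S=k^n$ be the subalgebra spanned by the diagonal matrix units $s_1,\dots,s_n$. Let $U=S\oplus U_+$, where $U_+$ consists of the strictly upper triangular matrices. As $S$ is separable, derived tensor products over an algebra containing $S$ can be computed by bar complexes relative to $S$.

\begin{lem}\label{join}
The cone of $\Lambda_\emptyset\lten_U\Lambda_\emptyset\to\Lambda_\emptyset$ has homology only in degree $n$.
\end{lem}

\begin{proof}
Use the reduced bar complex, with terms $\Lambda_\emptyset\ten_SU_+^{\ten_Sq}\ten_S\Lambda_\emptyset$, and apply $s_a(-)s_b$ to the cone. In degree $r$ we get one copy of $\Lambda^{\ten(r+1)}$ for each subset $\{t_1<\dots<t_r\}$ of $[n]$. The differential is the alternating sum of the maps that delete $t_i$ and multiply the $i$-th and $(i+1)$-st factors. This complex is the $n$-th tensor power over $\Lambda$ of the two-term complex $\Lambda\ten\Lambda\to\Lambda$. The kernel $\Omega$ of this surjection is projective on each side, so the tensor power is quasi-isomorphic to $\Omega^{\ten_\Lambda n}[n]$.
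\end{proof}

Put $N=[n-1]$. We define a cube of $S$-algebras $U_I=S\oplus(U_I)_+$ on $N$ by induction on $|I|$. Let $U_\emptyset=U$. For $I\neq\emptyset$ put
\[M_I=\varprojlim_{J\subsetneq I}U_J=S\oplus(M_I)_+,\]
and let $U_I$ be the tensor algebra of $(M_I)_+$ over $S$, with its natural surjection onto $M_I$. Inductively, $s_a(M_I)_+s_b=0$ unless $a<b$. So for $I\ne\emptyset$, the algebra $U_I$ is the path algebra of a finite acyclic quiver.

\begin{lem}\label{split}
For $q\ge0$ and $I\subset N$, the complex $\Tot_I(U_\bullet^{\ten_Sq})$ has homology only in degree $n-1-|I|$.
\end{lem}

\begin{proof}
For an $S$-bimodule $V$ and $K\subset N$, let $V^K$ be the cube that is constant with value $V$ on the sets $J\supset K$ and zero elsewhere. Then $\Tot_I(V^K)$ is acyclic unless $I\cup K=N$, in which case it is $V[n-1-|I|]$. Also $V^K\ten_SW^{K'}=(V\ten_SW)^{K\cup K'}$. So it suffices to write $U_\bullet$ as a direct sum of such cubes.

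Let $V_\emptyset=U$, and let $V_K=\ker(U_K\to M_K)$ for $K\ne\emptyset$. Choose $S$-bimodule retractions $r_K:U_K\to V_K$. The maps
\[U_J\to\bigoplus_{K\subset J}V_K,\qquad u\mapsto(r_K(u|_K))_K,\]
form a morphism of cubes $U_\bullet\to\bigoplus_K(V_K)^K$. If it is bijective at all proper subsets of $J$, then $M_J\simeq\bigoplus_{K\subsetneq J}V_K$. The exact sequence $0\to V_J\to U_J\to M_J\to0$ then shows that it is bijective at $J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cube}]
Extend $U_\bullet$ to a cube on $[n]$ by putting $U_I=S$ when $n\in I$. Let $\Lambda_I=U_I$ for $I\ne\emptyset$, and map these algebras to $\Lambda_\emptyset$ through $U$.

(i) We show that $L_I$ has no homology below degree $n-|I|$.

Put $L'_I=\Tot_I\beta(U_\bullet,\Lambda_I)$. Then $L'_I=L_I$ for $I\ne\emptyset$, and the cone of $L'_\emptyset\to L_\emptyset$ has homology only in degree $n$ by Lemma~\ref{join}. So it is enough to treat $L'_I$. If $n\in I$, the cube defining $L'_I$ is constant and the claim is clear.

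Let $n\notin I$. Pass to bar complexes relative to $S$ and filter by bar degree. The subquotients are $(\Lambda_I\ten_ST_q\ten_S\Lambda_I)[q]$, where $T_q=\Tot_I(U_\bullet^{\ten_Sq})$ is now formed on $[n]$. The complex $T_0$ is acyclic. For $q\ge1$, the complex $T_q$ is the cone of a morphism between the complexes of Lemma~\ref{split} with exponents $0$ and $q$. Hence $T_q[q]$ has no homology below degree $n-1-|I|+q\ge n-|I|$.

(ii) We have $\pd_{\Lambda_J^{\rm e}}\Lambda_J\le n-|J|$ for all $J$. Indeed, this is the hypothesis when $J=\emptyset$. The left side is at most $1$ when $\emptyset\ne J\subset N$, and it is $0$ when $n\in J$. Therefore each $\beta(\Lambda_J,\Lambda_I)[|J\setminus I|]$ is isomorphic in $\Dd(\Lambda_I^{\rm e})$ to a bounded complex of finitely generated projective bimodules in degrees at most $n-|I|$. The same then holds for $L_I$.

By (i) and (ii), the minimal projective resolution of $L_I$ is concentrated in degree $n-|I|$.
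\end{proof}

\subsection{A wild hereditary algebra}
Let $H$ be the path algebra of the quiver
\[\xymatrix{0\ar[r]^x&1\ar@<.5ex>[r]^y\ar@<-.5ex>[r]_z&2,}\]
with paths written from left to right. Let $\eps$ be the idempotent of the vertex $0$. Then $H\eps=k\eps$, so $\eps H\simeq H\eps\ten\eps H$ is a two-sided ideal. Put $\overline H=H/\eps H$.

\begin{lem}\label{words}
Every derived tensor product $X_1\lten_H\cdots\lten_HX_m$ with all $X_i\in\{\Theta,\eps H,\overline H\}$ is discrete, where $\Theta=\RHom_{H^{\rm e}}(H,H^{\rm e})[1]$.
\end{lem}

\begin{proof}
The quiver is connected and not Dynkin. So the $a$-th derived tensor power $\Theta^a$ is discrete, and it is the degree $a$ part $\Pi_a$ of the preprojective algebra $\Pi$ of $H$ (see \cite{CB}). The algebra $\Pi$ has additional arrows $x^*,y^*,z^*$ of degree $1$, and relations
\[xx^*=0,\qquad yy^*=x^*x-zz^*,\qquad z^*z=-y^*y.\]
The left sides are the leading terms for a length-lexicographic order, and they have no overlaps. By the diamond lemma \cite{Ber}, the paths containing none of them form a basis of $\Pi$. Call these paths \emph{normal}. None of the three leading terms has $0$ as its middle vertex. Hence the concatenation of two normal paths at the vertex $0$ is normal.

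Since $X\lten_H\eps H\lten_HY\simeq X\eps\ten\eps Y$, we may assume that no $X_i$ is $\eps H$. Since $\overline H\lten_H\overline H\simeq\overline H$, it remains to consider
\[\Theta^{a_0}\lten_H\overline H\lten_H\Theta^{a_1}\lten_H\cdots\lten_H\overline H\lten_H\Theta^{a_r}\qquad(a_0,a_r\ge0,\ a_1,\dots,a_{r-1}\ge1).\]
Replace $\Theta$ by a projective bimodule resolution, and each $\overline H$ by the complex $H\eps\ten\eps H\to H$. We get the total complex of a cube of discrete complexes on $[r]$, and we may replace each of them by its $H^0$. Put $c_j=a_0+\dots+a_{j-1}$ and $a=a_0+\dots+a_r$. The value of the cube at $T=\{j_1<\dots<j_t\}$ is then
\[\Pi_{c_{j_1}}\eps\ten\eps\Pi_{c_{j_2}-c_{j_1}}\eps\ten\cdots\ten\eps\Pi_{a-c_{j_t}},\]
the value at $\emptyset$ is $\Pi_a$, and the maps are multiplications.

For a normal path $p$ of degree $a$, let $T(p)$ be the set of $j\in[r]$ such that $p$ has an initial subpath of degree $c_j$ ending at $0$. Such a subpath is unique, because $\eps\Pi_0\eps=k$. Also $c_1<\dots<c_r$. So multiplication identifies the value at $T$ with the span of the normal paths $p$ such that $T\subset T(p)$. The total complex is thus the direct sum over $p$ of the total complexes of the constant cubes $k$ on $T(p)$. Such a summand is acyclic if $T(p)\ne\emptyset$, and it is $k$ in degree $0$ otherwise.
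\end{proof}

\subsection{Gluing}
Let $(\Lambda_I)$ be an admissible cube, and put $R=H^{\ten n}$. For $I\subset[n]$, let $\eps_I\in R$ be the tensor whose $i$-th factor is $1-\eps$ for $i\in I$ and $\eps$ for $i\notin I$. These are orthogonal idempotents with sum $1$, and $\eps_IR\eps_J=0$ unless $I\subset J$. We define a finite dimensional algebra
\[A:=\bigoplus_{I\subset[n]}\Lambda_I\ten\eps_IR.\]
The product of $\lambda\ten r\in\Lambda_I\ten\eps_IR$ and $\mu\ten s\in\Lambda_J\ten\eps_JR$ is $\lambda\cdot\mu|_I\ten rs$ if $I\subset J$, and zero otherwise. There is a unital homomorphism $R\to A$, $r\mapsto\sum_I1\ten\eps_Ir$.

For complexes $X$ and $Y$ of $H$-bimodules, let $(X,Y)^I$ be the complex of $R$-bimodules $Z_1\ten\cdots\ten Z_n$, where $Z_i=X$ for $i\in I$ and $Z_i=Y$ for $i\notin I$. We write $\Filt$ for closure under extensions and direct summands in a derived category. Shifts are not allowed.

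\begin{lem}\label{filt1}
In $\Dd(R^{\rm e})$ we have $A\in\Filt\{(\overline H,\eps H)^I\mid I\subset[n]\}$.
\end{lem}

\begin{proof}
The subspaces $\bigoplus_{|I|\le m}\Lambda_I\ten\eps_IR$ are ideals of $A$. As $R$-bimodules, their successive quotients are the direct sums of the $\Lambda_I\ten(\overline H,\eps H)^I$ with $|I|=m$, where $\Lambda_I$ is just a multiplicity space.
\end{proof}

The next proposition is the only place where admissibility is used.

\begin{prop}\label{filt2}
Put $\Delta_I=(H,\eps H[1])^I$. In $\Dd(A^{\rm e})$ we have
\[A\in\Filt\{A\lten_R\Delta_I\lten_RA\mid I\subset[n]\}.\]
\end{prop}

\begin{proof}
(i) We construct a complex $X$ of $A$-bimodules with a morphism $X\to A$.

Put $\eta_I=\sum_{K\subset I}\eps_K$ and $R_I=R\eta_I=\eta_IR\eta_I\simeq H^{\ten I}$. Then $\Delta_I=(R\eta_I\ten_{R_I}\eta_IR)[n-|I|]$. The right $R_I$-module $A\eta_I=\bigoplus_{K\subset I}\Lambda_K\ten\eps_KR_I$ is projective. Hence the bimodule $E_I:=A\eta_I\ten_{R_I}\eta_IA$ satisfies
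\begin{equation}\label{EI}
E_I[n-|I|]\simeq A\lten_R\Delta_I\lten_RA.
\end{equation}
The formula $\lambda\ten r\mapsto\sum_{K\subset I}\lambda|_K\ten\eps_Kr$ defines an algebra homomorphism $\Lambda_I\ten R_I\to\eta_IA\eta_I$. So we have an additive functor from $\Lambda_I$-bimodules to $A$-bimodules,
\[\Phi_I(M)=A\eta_I\ten_{\Lambda_I\ten R_I}(M\ten R_I)\ten_{\Lambda_I\ten R_I}\eta_IA,\qquad\text{with }\ \Phi_I(\Lambda_I\ten\Lambda_I)=E_I.\]

For $I\subset J$ put $X_{I,J}=\Phi_I(\beta(\Lambda_J,\Lambda_I))$. In degree $q$ it is spanned by symbols $a[\lambda_1|\cdots|\lambda_q]a'$ with $a\in A\eta_I$, $a'\in\eta_IA$ and $\lambda_i\in\Lambda_J$, where elements of $R_I$ may be moved across the bracket. For $I\subset I'\subset J'\subset J$, the inclusions $A\eta_I\subset A\eta_{I'}$ and $\eta_IA\subset\eta_{I'}A$ and the map $\Lambda_J\to\Lambda_{J'}$ give a morphism $X_{I,J}\to X_{I',J'}$ of complexes of $A$-bimodules. These morphisms are compatible with composition and with the multiplication maps $X_{I,J}\to A$.

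The pairs $I\subset J$ label the faces $\{t_i=1\ (i\in I),\ t_i=0\ (i\notin J)\}$ of $[0,1]^n$, and our morphisms go from a face to its subfaces. Using the signs of the cellular chain complex, form the total complex
\[X=\bigoplus_{I\subset J}X_{I,J}[|J\setminus I|].\]
The multiplication maps on the vertices $X_{I,I}$ give a morphism $X\to A$.

(ii) We show that $X\to A$ is a quasi-isomorphism.

Fix $K$, and put $Y_J=\beta(\Lambda_J,\Lambda_K)\ten_{\Lambda_K}\eps_KA$ for $J\supset K$. The description of $A\eta_I$ in (i) shows that $\eps_KX_{I,J}=Y_J$ if $K\subset I$, and that $\eps_KX_{I,J}=0$ otherwise. For $K\subset I\subset I'\subset J$, the morphism $\eps_KX_{I,J}\to\eps_KX_{I',J}$ is the identity of $Y_J$.

Filter $\eps_KX$ by the subcomplexes given by $|J|\le m$. The contribution of $J$ to the subquotients is the total complex of the constant cube $Y_J$ on $J\setminus K$, which is acyclic unless $J=K$. So the inclusion $Y_K\to\eps_KX$ is a quasi-isomorphism. The composition $Y_K\to\eps_KA$ is the bar resolution of the left $\Lambda_K$-module $\eps_KA$, which proves the claim.

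(iii) Now filter $X$ by the subcomplexes of bimodules given by $|I|\ge m$. The contribution of $I$ to the subquotients is $\Phi_I(L_I)$. The complex $L_I$ is right bounded with projective terms, so by admissibility it is homotopy equivalent to $P_I[n-|I|]$. Therefore $\Phi_I(L_I)$ lies in $\add E_I[n-|I|]$, and \eqref{EI} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{embed}}
Let $A$ be glued from the cube of Proposition~\ref{cube}. Each $\Delta_I$ is perfect over $R^{\rm e}$, so $A$ is smooth by Proposition~\ref{filt2}. The projective bimodule $\eps H=H\eps\ten\eps H$ is its own bimodule dual, and so
\[\RHom_{R^{\rm e}}(\Delta_I,R^{\rm e})[n]\simeq(\Theta,\eps H)^I.\]
Duality of perfect bimodules commutes with induction along $R\to A$. Proposition~\ref{filt2} thus gives
\[\Theta_A\in\Filt\{A\lten_R(\Theta,\eps H)^I\lten_RA\mid I\subset[n]\}.\]
Consequently $\Theta_A^\ell$ is obtained by extensions and direct summands from the objects
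\[A\lten_R(\Theta,\eps H)^{I_1}\lten_RA\lten_R\cdots\lten_R(\Theta,\eps H)^{I_\ell}\lten_RA.\]
Restrict to $R^{\rm e}$ and apply Lemma~\ref{filt1} to each factor $A$. Every resulting object is a tensor product over $k$ of $n$ complexes of the form considered in Lemma~\ref{words}, and hence it is discrete. Discrete complexes are closed under extensions and direct summands, so $\Theta_A^\ell$ is discrete. Since $A$ is smooth and $\Ext^i_{A^{\rm e}}(A,A^{\rm e})=0$ for $i>n$, we also have $\pd_{A^{\rm e}}A\le n$.

Put $e=1-1\ten\eps_\emptyset$. Then $A(1-e)=\Lambda_\emptyset\ten k\eps_\emptyset$, so $eA(1-e)=0$ and $A/\langle e\rangle\simeq M_n(\Lambda)$. Finally replace $A$ by the Morita equivalent algebra $gAg$, where $g=e+s_1\ten\eps_\emptyset$. This preserves (b) and gives (a). If $\Lambda$ is directed, order the primitive idempotents first by the vertices of $R$ and then by the vertices of $\Lambda_I$ or $\Lambda$. This shows that $gAg$ is directed.\qed

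\section{Main results}

We now combine the two previous sections.

\begin{thm}\label{main}
Let $k$ be a field and $d=n+1\ge2$.
\begin{itemize}
\item[(a)] Let $(B,e)$ satisfy \textup{(A1*), (A3)} and \textup{(A4)}. Then $\pd_{\A^{\rm e}}\A\le n$, the category $\Cc_n(\A)$ is $\Hom$-finite, and there is a commutative diagram
\[\xymatrix@C=5em{\Db(\A)\ar[r]^-{-\lten_ABe}_-\sim\ar[d]&\sCM^\ZZ(eBe)\ar[d]^{\rm nat.}\\ \Cc_n(\A)\ar[r]_-\sim&\sCM(eBe)}\]
whose rows are triangle equivalences.
\item[(b)] Let $\Lambda$ be a finite dimensional algebra with $\pd_{\Lambda^{\rm e}}\Lambda\le n$ such that $\Cc_n(\Lambda)$ is $\Hom$-finite. Then $\Lambda\simeq\A$ for some pair $(B,e)$ satisfying \textup{(A1*), (A3)} and \textup{(A4)}.
\end{itemize}
In particular, if $k$ is perfect, the categories $\sCM(eBe)$ attached to such pairs are, up to triangle equivalence, exactly the $\Hom$-finite generalized $n$-cluster categories of finite dimensional algebras of global dimension at most $n$.
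\end{thm}

\begin{proof}
(a) By (A4), the ideal $\langle e\rangle\subset A$ is stratifying, and so $X\lten_A\A\simeq X$ for $X\in\Db(\A)$. Now apply Lemma~\ref{commute} and Theorem~\ref{direct}.

(b) Take $A$ and $e$ from Theorem~\ref{embed}, and put $B=H^0(\BPi_d(A))$. Then (A4) holds, and (A1*) holds by Theorem~\ref{CY}. By Lemma~\ref{commute}, $\B\simeq H^0(\BPi_d(\Lambda))$. This is finite dimensional because $\Cc_n(\Lambda)$ is $\Hom$-finite, so (A3) holds.
\end{proof}

\begin{rem}
The conditions in Theorem~\ref{direct}(c) do not follow from (A1*) and (A3). Let $\Lambda$ be the Auslander algebra of $k[t]/(t^2)$, and let $f\in\Lambda$ be an idempotent with $f\Lambda f\simeq k[t]/(t^2)$. For $n\ge3$ we have $H^0(\BPi_d(\Lambda))=\Lambda$, so Theorem~\ref{main}(b) gives a pair $(B,e)$. Then $(B,e+f)$ satisfies (A1*) and (A3). The algebra $(e+f)A(e+f)$ is triangular with a diagonal block $k[t]/(t^2)$, so its global dimension is infinite. The graded stable category therefore has no silting object.
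\end{rem}

\section{Application to DG quivers}

Without (A4), Theorem~\ref{direct} produces cluster categories of DG algebras $\Gamma=A\dq e$. A directed algebra of global dimension at most $n$ is quasi-isomorphic to the path algebra of a finite acyclic DG quiver with arrows in degrees $1-n,\dots,0$, namely its minimal model. So if $A$ is directed, then $\Gamma$ has this form too, by Proposition~\ref{quotient}(c). We show that there is no further restriction.

\begin{thm}\label{dg}
Let $\Gamma$ be the path algebra of a finite acyclic DG quiver with arrows in degrees $1-n,\dots,0$. There are an algebra $B$ satisfying \textup{(A1*)}, with $A=B_0$ directed, and an idempotent $e\in A$ such that $A\dq e$ is quasi-isomorphic to $\Gamma$. If $\dim_kH^0(\BPi_d(\Gamma))<\infty$, then
\[\per\Gamma\simeq\sCM^\ZZ(eBe)\quad\text{and}\quad\Cc_n(\Gamma)\simeq\sCM(eBe).\]
\end{thm}

We reduce to ordinary algebras by a device in the spirit of the Dold-Kan correspondence.

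\begin{lem}\label{discretize}
For such $\Gamma$, there are a directed algebra $\Lambda$ with $\gldim\Lambda\le n$ and an idempotent $f\in\Lambda$ such that $\Lambda\dq f$ is quasi-isomorphic to $\Gamma$.
\end{lem}

\begin{proof}
We may assume $n\ge2$, and we use homological degrees. Let $\mathcal M$ be the abelian category of finite dimensional DG $\Gamma$-modules in non-negative degrees, with chain maps as morphisms. Put $K_0=\Gamma$, and for $q\ge1$ let $K_q$ be the cone of the identity of $\Gamma[q-1]$. Then $\Hom_{\mathcal M}(K_q,X)=X_q$, so each $K_q$ is projective in $\mathcal M$. Put
\[T=K_0\oplus\dots\oplus K_{n-1},\qquad\Lambda=\End_{\mathcal M}(T),\]
and let $f$ be the projection onto $K_1\oplus\dots\oplus K_{n-1}$. Ordering the indecomposable summands of $T$ by vertices and then by $q$, we see that $\Lambda$ is directed.

(i) We show that $\gldim\Lambda\le n$.

Every finite dimensional $\Lambda$-module has the form $\Hom_{\mathcal M}(T,X)$. Let $S$ and $V$ be the spans of the vertices and of the arrows of $\Gamma$. In $\mathcal M$ there is an exact sequence
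\[0\to X\ten_SV\ten_S\Gamma\to X\ten_S\Gamma\to X\to0,\]
where the first term carries the induced differential. Filtering the first two terms by the degrees of their generators gives subquotients in $\add\Gamma[j]$ with $j\ge0$. For $j\ge n$ we have $\Hom_{\mathcal M}(T,\Gamma[j])=0$. For $j<n$ there is an exact sequence
\[0\to K_0\to K_1\to\dots\to K_j\to\Gamma[j]\to0.\]
So $\Hom_{\mathcal M}(T,-)$ sends the first two terms to modules of projective dimension at most $n-1$, and the claim follows. If $X$ is concentrated in degree $0$, only values $j<n$ occur, so $X$ has a finite resolution in $\mathcal M$ by objects of $\add T$.

(ii) Let $\mathcal E$ be the DG endomorphism algebra of $T$. It is quasi-isomorphic to $\Gamma$, since $fT$ is contractible. A contraction of $fT$ extends $\Lambda\to\mathcal E$ to a homomorphism $\varphi:\Lambda\dq f\to\mathcal E$. Null-homotopic endomorphisms of $\Gamma$ factor through $K_1$, so $H^0(\varphi)$ is an isomorphism from $N:=\Lambda/\langle f\rangle$ to $H^0(\Gamma)$.

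Take a finite resolution $T_\bullet\to H^0(\Gamma)$ as in (i). Then $\Hom_{\mathcal M}(T,T_\bullet)$ is a projective resolution of $N$. Hence $N\lten_\Lambda\mathcal E$ is quasi-isomorphic to the total complex of $T_\bullet$, and it is discrete. Also $N\lten_\Lambda(\Lambda\dq f)\simeq N$ by Proposition~\ref{quotient}(a). Thus the cone $Z$ of $\varphi$ satisfies $N\lten_\Lambda Z=0$. The homology of $Z$ consists of $N$-modules in non-negative degrees. Its lowest nonzero homology would survive in $N\lten_\Lambda Z$, so $Z$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dg}]
Apply Theorem~\ref{embed} to the algebra $\Lambda$ of Lemma~\ref{discretize}, and call the result $(A,e')$. Regard $f$ as an element of $(1-e')A(1-e')\simeq\Lambda$, and put $e=e'+f$. By the transitivity of DG quotients, $A\dq e\simeq(A\dq e')\dq f\simeq\Lambda\dq f\simeq\Gamma$. The remaining assertions follow from Theorem~\ref{CY}, Lemma~\ref{commute} and Theorem~\ref{direct}.
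\end{proof}

\section{Noetherian examples coming from Lie algebras}

The construction in Section~3 uses a wild quiver and gives no control over (A2). In large dimensions a different construction gives noetherian algebras.

\begin{thm}\label{noeth}
Let $\Lambda$ be a directed algebra and $n>\dim_k\rad\Lambda$. There is a pair $(B,e)$ satisfying \textup{(A1*), (A2)} and \textup{(A3)} such that $\langle e\rangle\subset A$ is stratifying and $\A\simeq\Lambda$. Consequently $eBe$ is a noetherian Iwanaga-Gorenstein algebra with
\[\sCM^\ZZ(eBe)\simeq\Db(\Lambda)\quad\text{and}\quad\sCM(eBe)\simeq\Cc_n(\Lambda).\]
\end{thm}

\begin{proof}
(i) We construct $B$.

Regard $\mathfrak n=\rad\Lambda=\bigoplus_{i<j}e_i\Lambda e_j$ as a Lie algebra. Give $e_i\Lambda e_j$ the weight $v_j-v_i$, where $v_1,\dots,v_N$ is the standard basis of $\ZZ^N$. Choose integers $0<w_1<\dots<w_N$ such that the map $\ZZ^N\to\ZZ$, $v_i\mapsto w_i$, is injective on the finite set formed by the weights of $\bigwedge\mathfrak n$ and all $v_j-v_i$. This gives $\mathfrak n$ a positive grading. Let $\mathfrak g$ be the product of $\mathfrak n$ with an abelian Lie algebra of dimension $d-\dim_k\mathfrak n$, placed in degree $w_N+1$.

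The enveloping algebra $U=U(\mathfrak g)$ is connected graded and noetherian. Since $\mathfrak g$ is nilpotent, it acts trivially on $\bigwedge^d\mathfrak g$, so $U$ is bimodule $d$-Calabi-Yau \cite{Yek}. Its Gorenstein parameter $p$ is the degree of $\bigwedge^d\mathfrak g$, and $p>w_N$. Put
\[B_\ell=(U_{p\ell+b-a})_{0\le a,b<p}.\]
By \cite[Thm 4.12]{MM}, the directed algebra $A=B_0$ is $n$-representation infinite with preprojective algebra $B$. So (A1*) holds. The algebra $B$ is the degree zero part of a $\ZZ/p\ZZ$-grading of the noetherian algebra $M_p(U)$, so (A2) holds. Let $e$ be the sum of the vertices of $A$ other than $w_1,\dots,w_N$.

(ii) We show that $A\dq e\simeq\Lambda$.

The cobar construction of the Chevalley-Eilenberg coalgebra $\bigwedge\mathfrak g$ is a graded free resolution of $U$ (Koszul duality, see \cite{Pri}). Hence $A$ is quasi-isomorphic to the path algebra of a DG quiver with vertices $0,\dots,p-1$. Its space of arrows from $a$ to $b$ in cohomological degree $1-q$ is $(\bigwedge^q\mathfrak g)_{b-a}$, for $q\ge1$. By Proposition~\ref{quotient}(c), we obtain $A\dq e$ by deleting the vertices in $e$.

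The arrows from $w_i$ to $w_j$ span the part of $\bigwedge\mathfrak n$ of weight $v_j-v_i$. A family of vectors $v_b-v_a$ with $a<b$ has sum $v_j-v_i$ exactly when the pairs $(a,b)$ form a chain $i=i_0<\dots<i_q=j$. So the remaining arrow spaces are
\[\bigoplus_{i=i_0<\dots<i_q=j}e_{i_0}\Lambda e_{i_1}\ten\cdots\ten e_{i_{q-1}}\Lambda e_{i_q}.\]
In such a tensor, the bracket of two consecutive factors is their product in $\Lambda$, and all other brackets vanish. A term of the coproduct survives the deletion exactly when its first factor has weight $v_m-v_i$ for some $m$, that is, when it is an initial segment of the chain. We have therefore obtained the cobar construction of the reduced bar construction of $\Lambda$ over $k^N$. This is quasi-isomorphic to $\Lambda$.

(iii) The global dimension of $\Lambda$ is at most the number of its arrows, and so it is less than $n$. Hence $\B\simeq H^0(\BPi_d(\Lambda))=\Lambda$ by Lemma~\ref{commute}, and (A3) holds. The corner $eBe$ of $B$ is noetherian, and the rest follows from Proposition~\ref{DbC}(c) and Theorem~\ref{direct}.
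\end{proof}

Combining Theorem~\ref{noeth} with Lemma~\ref{discretize}, as in the proof of Theorem~\ref{dg}, we see that for a fixed $\Gamma$ the algebra $B$ in Theorem~\ref{dg} can be taken noetherian for all large $n$. Whether $B$ can be taken noetherian in Theorem~\ref{main}(b) for the given $n\ge2$ remains open.

\end{document}
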